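# Spin effects in the inspiral of charged binary black holes: a 0.5PN phase term that measures the product of the charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inspiral limits on black hole charge come mainly from dipole radiation, which is absent when the two holes have the same charge-to-mass ratio. The higher-order charge corrections in existing waveforms are those of non-spinning holes. We derive the spin-dependent part of the inspiral of two Kerr–Newman black holes with aligned spins and any mass ratio, including absorption at both horizons. The result is complete through first post-Newtonian (1PN) order for arbitrary charges. It is complete through 1.5PN up to terms that vanish with the difference of the charge-to-mass ratios. Spin enters the phase at 0.5PN, where neutral binaries have no term. This term measures the product of the charges and survives when the dipole term vanishes. In that case the spins decay as a power of the frequency, and we give the phase linear in the spins in closed form.

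## I. Introduction

A stationary black hole (BH) of Einstein–Maxwell theory has a mass, a spin and a charge. A hole with both spin and charge also has a magnetic moment [1]. Ordinary electric charge is lost quickly [2], but magnetic charge or charge under a hidden U(1) field may survive until a binary merges [3]. Gravitational waves (GWs) can test this.

Wang et al. [4] analyzed five GWTC-1 events with the $-1$PN phase correction caused by electric dipole radiation. In terms of the charge-to-mass ratios $\lambda_{1,2}$, their best limit is $\zeta\equiv|\lambda_1-\lambda_2|/\sqrt{1-\lambda_1\lambda_2}<0.21$ at 90% credibility. They noted that the method is blind to $\lambda_1=\lambda_2$.

The model has since been extended. Gupta et al. [6] used the next-order corrections of Ref. [5] and found $|\lambda_{1,2}|\lesssim0.2$–$0.3$ at $1\sigma$. Zhang et al. [7] applied such corrections to GWTC-5.0 events. The most accurate results are those of Placidi et al. [8], who obtained the dynamics and the flux at infinity at relative 2PN order. In all these works the charge corrections are computed for non-spinning holes, without horizon absorption. Merger and ringdown give separate constraints [9].

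For neutral holes, spin enters the phase at 1.5PN [10] and absorption at 2.5PN [11]. With charge, both move down to 0.5PN. The spin-orbit coupling now corrects a $-1$PN flux. Each horizon also feels a Coulomb field, which is much stronger than a tidal field.

Parts of the horizon problem are known. King and Lasota [12] found the torque on a Kerr hole in a uniform field, and Ref. [13] treats a test charge orbiting a Kerr hole. The static dissipative response of a Kerr–Newman hole was computed in Ref. [14], and Ref. [15] applies the Harrison transformation to its tides. We claim no priority for the response of an isolated hole. We derive the dipole case because we need its normalization in the hole's accelerated frame. The new result is the spin-dependent evolution and phase of a binary with comparable masses.

Sec. II states the evolution equations, and Sec. III derives them. Sec. IV gives the phase for small charges and shows how it determines both charges. Sec. V treats equal charge-to-mass ratios of any size. Sec. VI summarizes the results and their limits. We set $G=c=4\pi\epsilon_0=1$.

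## II. Spin effects on gravitational wave signals

Hole $A=1,2$ has mass $m_A$, charge $q_A=\lambda_Am_A$, and spin $S_A=m_Aa_A=m_A^2\chi_A$ along the orbital normal, with $\chi_A^2+\lambda_A^2<1$. Its companion is labeled $B$. The orbit is quasi-circular, with angular frequency $\Omega=\pi f$. We use the standard tools of PN theory: point sources with multipoles, matching to a perturbed hole, and flux balance.

Let $M=m_1+m_2$, $X_A=m_A/M$, $\eta=X_1X_2$, $\mu=\eta M$, $\delta=X_1-X_2$, and

$$
\kappa=1-\lambda_1\lambda_2,\quad \nu=1+\frac1\kappa,\quad \Delta=\lambda_1-\lambda_2,\quad v=(\kappa M\Omega)^{1/3},\quad R_0=\frac v\Omega=\frac{\kappa M}{v^2}. \tag{1}
$$

The spins appear through

$$
s_A=\frac{X_A\chi_A}{\kappa},\qquad s=s_1+s_2=\frac{\chi_{\rm eff}}\kappa,\qquad s_-=s_1-s_2,\qquad s_*=X_2s_1+X_1s_2 . \tag{2}
$$

Thus $a_A\Omega=s_Av^3$ and $a_A/R_0=s_Av^2$. PN orders are counted from the quadrupole flux $F_N=\frac{32}5\mu^2v^4\Omega^2$.

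Our main result is the closed system

$$
\dot\Omega=\frac{96}5\mu v^2\Omega^3\,\frac{\mathcal F}{\mathcal K},\qquad
\dot S_A=-\frac{F_N}{\Omega}H_As_Av\,(\lambda_B^2+h_Av^2),\qquad \dot m_A=\Omega\dot S_A . \tag{3}
$$

The charges are constant, and all coefficients use the instantaneous masses and spins. With "NS" marking the known non-spinning parts [8],

$$
\mathcal K=\mathcal K_{\rm NS}+\tfrac53(2\nu s-s_*)v^3-3s^2v^4, \tag{4}
$$

$$
\begin{aligned}
\mathcal F=\mathcal F_{\rm NS}&+\Big[\tfrac5{24}\Delta\,d_3-\sum_AH_A\lambda_B^2s_A\Big]v+\tfrac5{48}\Delta^2s^2v^2\\
&+\Big[f_3-\sum_AH_A(h_A+\lambda_B^2w_A)s_A\Big]v^3 .
\end{aligned} \tag{5}
$$

The orbital and radiative coefficients are

$$
\begin{aligned}
\rho_2&=-\frac{1-2\eta}6-\frac1{2\kappa}-\frac{\beta}{3\kappa^2},\qquad \beta=1-2\lambda_1\lambda_2+X_1\lambda_1^2+X_2\lambda_2^2,\\
\rho_3&=-\tfrac13(\nu s+s_*),\\
d_3&=\Delta\rho_3-(X_1\lambda_1+X_2\lambda_2)s_-+\tfrac12(\lambda_1s_1-\lambda_2s_2),\\
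f_3&=-\tfrac13(4+\lambda_1\lambda_2)\nu s+\tfrac43s_*-\tfrac1{96}(8+3\lambda_1\lambda_2)\,\delta\, s_- .
\end{aligned} \tag{6}
$$

The horizon coefficients are

$$
\begin{aligned}
H_A&=\frac{5(1-\lambda_A^2)^2}{48\kappa^2},\qquad w_A=X_B\Big(\frac76X_B-\frac53-\frac1\kappa\Big),\\
h_A&=\lambda_B^2\Big(-4\rho_2-X_A^2+\frac{X_B^2}2-\frac{5X_B}\kappa\Big)+\frac{2X_A\lambda_B(\lambda_A-\lambda_B)}\kappa .
\end{aligned} \tag{7}
$$

No expansion in the charges is made. The spin-dependent error in $\mathcal F/\mathcal K$ is $O(\Delta v^3)+O(v^4)$. The spin terms are therefore complete through 1PN for all charges, and through 1.5PN when $|\Delta|\lesssim v$. The limit of Ref. [4] points to this second regime.

## III. Post-Newtonian and black hole perturbation methods

### A. Circular orbits

A Kerr–Newman hole has magnetic moment $qa$, mass quadrupole $-ma^2$ and electric quadrupole $-qa^2$ [1,16]. Let $\mathbf y$ be its position under the covariant spin condition. The leading spin parts of its sources are

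$$
\begin{aligned}
\rho_e&=-\nabla\cdot(q\,\dot{\mathbf y}\times\mathbf a\,\delta^3),& \mathbf j&=\nabla\times(q\,\mathbf a\,\delta^3),\\
\Sigma&=-2\nabla\cdot(m\,\dot{\mathbf y}\times\mathbf a\,\delta^3),& \boldsymbol\Sigma&=\tfrac12\nabla\times(m\,\mathbf a\,\delta^3),
\end{aligned} \tag{8}
$$

where $\Sigma=T^{00}+T^{ii}$ and $\Sigma^i=T^{0i}$ [10].

These sources couple to the companion through

$$
\int\frac{m_B(\Sigma-4\boldsymbol\Sigma\cdot\dot{\mathbf y}_B)-q_B(\rho_e-\mathbf j\cdot\dot{\mathbf y}_B)}{|\mathbf x-\mathbf y_B|}\,d^3x .
$$

With $\mathbf y_1-\mathbf y_2=R\mathbf n$, the sum over both holes is

$$
-(1+\kappa)\frac{m_1m_2}{R^2}(\mathbf a_1+\mathbf a_2)\cdot[\mathbf n\times(\dot{\mathbf y}_1-\dot{\mathbf y}_2)] .
$$

Each spin also adds the Thomas term $\frac12\mathbf S\cdot(\dot{\mathbf y}\times\ddot{\mathbf y})$ to the Lagrangian. The quadrupole and dipole–dipole energies sum to $-(m_1m_2-q_1q_2)(a_1+a_2)^2/2R^3$.

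Put $\mathbf y_1=r_1\mathbf n$ and $\mathbf y_2=-r_2\mathbf n$, rotating at the rate $\Omega$. Adding the 1PN Lagrangian of Refs. [5,8] gives

$$
\begin{aligned}
L={}&\frac{\Omega^2}2\sum_Am_Ar_A^2(1+a_A\Omega)+\frac{m_1m_2}R\Big[\kappa-(1+\kappa)(a_1+a_2)\Omega+\frac{\kappa(a_1+a_2)^2}{2R^2}\Big]\\
&+\frac{\Omega^4}8\sum_Am_Ar_A^4+\frac{m_1m_2\Omega^2}2\Big(3R+\frac{\kappa r_1r_2}R\Big)-\frac{\beta Mm_1m_2}{2R^2}.
\end{aligned} \tag{9}
$$

Circular orbits are the stationary points in $r_1,r_2$ at fixed $\Omega$. We expand about the Newtonian orbit, where $\partial_R^2L=3\mu\Omega^2$, and omit non-spinning terms that are not needed. This gives

$$
\begin{gathered}
R=R_0\big(1+\rho_2v^2+\rho_3v^3+\tfrac12s^2v^4\big),\\
r_1=X_2R-\eta R_0s_-v^3,\qquad r_2=X_1R+\eta R_0s_-v^3 .
\end{gathered} \tag{10}
$$

The coefficient $\rho_2$ agrees with the Kepler law of Ref. [8]. The stationary value is

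$$
L_*=\mu v^2\Big[\frac32+\Big(\frac{1+\eta}8+\frac3{2\kappa}-\frac\beta{2\kappa^2}\Big)v^2+\Big(\frac{s_*}2-\nu s\Big)v^3+\frac{s^2}2v^4\Big]. \tag{11}
$$

The orbital angular momentum is $J_{\rm orb}=\partial L_*/\partial\Omega$. Defining $\mathcal K$ by $\partial J_{\rm orb}/\partial\Omega=-\mu v^2\mathcal K/3\Omega^2$ gives Eq. (4).

### B. Radiation to infinity

Let $U=\sum m_A/|\mathbf x-\mathbf y_A|$ and $W=\sum q_A/|\mathbf x-\mathbf y_A|$. At 1PN order Gauss's law is $\nabla\cdot[(1+2U)\mathbf E]=4\pi\rho_e$. The identity $2\nabla U\cdot\nabla W=\nabla^2(UW)-U\nabla^2W-W\nabla^2U$ gives the non-spinning potentials

$$
\begin{aligned}
-A_t&=W-UW-\frac{m_1m_2\Delta}R\Big(\frac1{|\mathbf x-\mathbf y_1|}-\frac1{|\mathbf x-\mathbf y_2|}\Big)+\frac12\partial_t^2\sum_Aq_A|\mathbf x-\mathbf y_A|,\\
\mathbf A&=\sum_A\frac{q_A\dot{\mathbf y}_A}{|\mathbf x-\mathbf y_A|}.
\end{aligned} \tag{12}
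$$

The third term of $A_t$ adds $-m_1m_2\Delta\,\mathbf n$ to the electric dipole.

The symmetric trace-free electric moments are [17]

$$
Q_L=\int\Big[\hat x_L\rho_e+\frac{x^2\hat x_L\,\partial_t^2\rho_e}{2(2\ell+3)}-\frac{(2\ell+1)\,\hat x_{iL}\,\partial_tj_i}{(\ell+1)(2\ell+3)}\Big]d^3x . \tag{13}
$$

The mass moments $I_L$ follow from the replacement $(\rho_e,\mathbf j)\to(\Sigma,4\boldsymbol\Sigma)$. For a point charge on a circle, the last two terms multiply the dipole by $1-\dot y^2/5$.

For the sources (8) we use $\epsilon_{kji}\partial_j\hat x_{iL}=-\frac{2\ell+3}{2\ell+1}(\mathbf x\times\nabla)_k\hat x_L$ and obtain

$$
Q_L^{\rm spin}=q(\dot{\mathbf y}\times\mathbf a)\cdot\nabla\hat y_L-\frac q{\ell+1}\frac d{dt}\big[(\mathbf y\times\mathbf a)\cdot\nabla\hat y_L\big]. \tag{14}
$$

Spin therefore multiplies each hole's oscillating electric dipole by $1+\frac12a\Omega$, its electric quadrupole by $1+\frac23a\Omega$, and its mass quadrupole by $1+\frac43a\Omega$. The magnetic quadrupole $M_{ij}=\int x_{\langle i}(\mathbf x\times\mathbf j)_{j\rangle}d^3x$ gains $3q\,y_{\langle i}a_{j\rangle}$. The current quadrupole $J_{ij}$ gains $\frac32m\,y_{\langle i}a_{j\rangle}$. The magnetic dipole is constant and does not radiate.

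Let $\mathbf e$ be the orbital normal. Up to constant tensors, write

$$
\begin{gathered}
Q_i=\mu R_0\mathcal D\,n_i,\qquad (Q_{ij},I_{ij})=\mu R_0^2(\mathcal Q,\mathcal I)\,n_{\langle i}n_{j\rangle},\\
(M_{ij},J_{ij})=\mu R_0^2v\,(\mathcal M,\mathcal J)\,n_{\langle i}e_{j\rangle}.
\end{gathered}
$$

With $\lambda_*=X_2\lambda_1+X_1\lambda_2$ and $\lambda_3=X_2^2\lambda_1-X_1^2\lambda_2$, Eq. (10) gives

$$
\begin{aligned}
\mathcal D&=\Delta+d_2v^2+d_3v^3+\tfrac12\Delta s^2v^4,\qquad d_2=\Delta(\rho_2-1/\kappa)-\tfrac15\lambda_3,\\
\mathcal Q&=\lambda_*+\big[2\lambda_*\rho_3-2\eta\Delta s_-+\tfrac23(X_2\lambda_1s_1+X_1\lambda_2s_2)\big]v^3,\\
\mathcal I&=1+\big(2\rho_3+\tfrac43s_*\big)v^3+s^2v^4,\\
\mathcal M&=\lambda_3+3(\lambda_1s_1-\lambda_2s_2)v,\qquad \mathcal J=-\delta+\tfrac32s_-v .
\end{aligned} \tag{15}
$$

These moments radiate the power $\frac23\ddot Q_i^2+\frac1{20}\dddot Q_{ij}^2+\frac1{45}\dddot M_{ij}^2+\frac15\dddot I_{ij}^2+\frac{16}{45}\dddot J_{ij}^2$. Hence

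$$
\frac{F_\infty}{F_N}=\frac{5\mathcal D^2}{48v^2}+\frac{\mathcal Q^2}4+\frac{v^2\mathcal M^2}{576}+\mathcal I^2+\frac{v^2\mathcal J^2}{36}+\dots \tag{16}
$$

The spin terms of order $v$ and $v^2$ are $\frac5{24}\Delta d_3$ and $\frac5{48}\Delta^2s^2$.

At order $v^3$ we may set $\lambda_1=\lambda_2=\lambda$, at the cost of an error $O(\Delta)$. Then $d_2=\lambda\delta/5$ and $d_3=-\lambda s_-/2$. The five terms of Eq. (16) contribute, in order,

$$
-\frac{\lambda^2\delta\,s_-}{48},\qquad-\frac{\lambda^2\nu s}3,\qquad-\frac{\lambda^2\delta\,s_-}{96},\qquad\frac43(s_*-\nu s),\qquad-\frac{\delta\,s_-}{12}.
$$

Their sum is $f_3$.

The omitted spin terms are as follows:

- Higher multipoles begin at order $v^5$ in Eq. (16).
- Tails add a relative factor $v^3$, so their spin terms begin at order $v^4$.
- Direct spin-squared terms in $\mathcal D$ need a factor $a^2\Omega^2$ or $a^2M/R^3$, and are $O(v^6)$.
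- The next spin-orbit term in $\mathcal D$, which contains the nonlinear interactions, is $O(v^5)$. It enters Eq. (16) at order $\Delta v^3$.

The next spin-orbit term in $\mathcal K$ changes $\mathcal F/\mathcal K$ at order $\Delta^2v^3$. All of these lie within the stated error.

### C. Torque on a Kerr–Newman black hole

Consider one hole in a weak uniform electric field $E$ perpendicular to its spin. In the frame that accelerates with the hole, the perturbation is stationary.

Let $T=\partial_t$ be the Killing vector, $V=-T\cdot T$, and $g=-V(dt+\omega)^2+\hat g/V$. A stationary solution is described by the 3-metric $\hat g$ and the Ernst potentials $\mathcal E,\Phi$ [18]. Here $d\Phi$ is the contraction of $T$ with the self-dual Maxwell form, and $d\mathcal E+2\bar\Phi\,d\Phi=dV+i\varpi$, where $\varpi$ is the twist of $T$. The field equations are those of three-dimensional gravity coupled to a sigma model with target metric

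$$
\mathcal G=\frac{|d\mathcal E+2\bar\Phi\,d\Phi|^2-4V|d\Phi|^2}{V^2}=-4\,\partial\bar\partial\ln\big|1-|\xi|^2+|\psi|^2\big|, \tag{17}
$$

where $\xi=(1-\mathcal E)/(1+\mathcal E)$ and $\psi=2\Phi/(1+\mathcal E)$.

The Harrison transformation

$$
\xi'=\frac{m\xi+q\psi}{m_0},\qquad\psi'=\frac{q\xi+m\psi}{m_0},\qquad m_0=\sqrt{m^2-q^2}, \tag{18}
$$

preserves $\mathcal G$. It therefore maps solutions to solutions with the same $\hat g$. Let $z=x-ia\cos\theta$, where $x$ is the Boyer–Lindquist radius minus the mass. The transformation takes the Kerr solution $(\xi,\psi)=(m_0,0)/z$ to the Kerr–Newman solution $(m,q)/z$.

On the Kerr solution we place the test field

$$
\psi=-E_0\sin\theta\Big[\Big(x-\frac{m_0^2}z\Big)\cos\phi-a\sin\phi\Big], \tag{19}
$$

where $\phi$ is the ingoing azimuth. It solves $(1-|\xi|^2)\hat\nabla^2\psi+2\bar\xi\,\hat\nabla\xi\cdot\hat\nabla\psi=0$. It is the electric dual of the Bičák–Janiš field, which is regular on the future horizon [19]. At first order it leaves $\xi$ and $\hat g$ unchanged.

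Far from the hole, with $Y=x\sin\theta\cos\phi$, the image under Eq. (18) has

$$
\Phi'\simeq-EY,\qquad V'\simeq1+2\frac qmEY,\qquad E=\frac m{m_0}E_0 . \tag{20}
$$

This is a uniform field $E$, seen from a frame with acceleration $qE/m$ and with no tidal field.

The image is also regular, as a covariant form of the transformation shows (compare Ref. [20]). The ratio $\Lambda=(1+\xi')/(1+\xi)$ is affine in $\mathcal E,\Phi$, and equals $(z+m)/(z+m_0)\ne0$ in the background. Since $V'=V/|\Lambda|^2$,

$$
g'=|\Lambda|^2g+2T^\flat\alpha-\frac{V\alpha^2}{|\Lambda|^2},\qquad \alpha=(dt+\omega')-|\Lambda|^2(dt+\omega).
$$

Let $\mathcal W[Z]$ be the self-dual two-form of $g$ whose contraction with $T$ is the one-form $Z$. It is smooth for $Z=d\Phi$ and $Z=dV+i\varpi$, where it is the self-dual part of the Maxwell field and of $dT^\flat$. By linearity it is smooth for $d\Lambda$ and $d\Phi'$. The twist equation gives $d\alpha=2\,{\rm Re}\,\mathcal W[\bar\Lambda\,d\Lambda]$, so $\alpha$ can be chosen smooth. The new self-dual Maxwell form is $|\Lambda|^2\mathcal W[d\Phi']+\alpha\wedge d\Phi'$. Both fields are thus smooth across the ergosurface and the future horizon.

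Because $\hat g$ is unperturbed, the horizon stays at $x=\sqrt{m_0^2-a^2}$, and its generator $k$ still projects along $\partial_\phi$. The area spanned by $T$ and $\partial_\theta$ is $\sqrt{-\hat g_{\theta\theta}}=|a|\sin\theta$, so the expansion vanishes at first order.

Use an orthonormal basis on the horizon whose first vector is $T/\sqrt{-V}$. From $[k,T]=0$, the shear has components $\sigma_{11}=-\sigma_{22}=k(V)/2V$ and $\sigma_{12}=\pm\varpi(k)/2V$. Einstein's equation gives $R_{\mu\nu}k^\mu k^\nu=-2|k(\Phi)|^2/V$. With $\Omega_H$ the angular velocity of the horizon,

$$
\sigma_{ab}\sigma^{ab}+R_{\mu\nu}k^\mu k^\nu=\tfrac12\Omega_H^2\,\mathcal G(\partial_\phi,\partial_\phi). \tag{21}
$$

The horizon integral of Eq. (21) equals the surface gravity times the rate of area growth [21]. A stationary perturbation changes neither $m$ nor $q$, so by the first law this integral is $-8\pi\Omega_H\,dS/d\tau$. The area element obeys $\Omega_H\,dA=a\sin\theta\,d\theta\,d\phi$. Hence

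$$
\frac{dS}{d\tau}=-\frac a{16\pi}\oint\mathcal G(\partial_\phi,\partial_\phi)\sin\theta\,d\theta\,d\phi . \tag{22}
$$

The right side is invariant under Eq. (18), so we may evaluate it on the Kerr solution. There $\mathcal G(\partial_\phi,\partial_\phi)=-4|\partial_\phi\psi|^2/(1-|\xi|^2)$. On the horizon $1-|\xi|^2=-a^2\sin^2\theta/|z|^2$, and the $e^{\pm i\phi}$ parts of Eq. (19) have modulus $|E_0a|m_0\sin\theta\,(1\mp\cos\theta)/2|z|$. The $\phi$ average of $\mathcal G(\partial_\phi,\partial_\phi)$ is then $2m_0^2E_0^2(1+\cos^2\theta)$, and

$$
\frac{dS}{d\tau}=-\frac23\,a\,m_0^2E_0^2=-\frac23\,mS\,(1-\lambda^2)^2E^2 . \tag{23}
$$

This is exact in spin and charge. For $q=0$ it is the King–Lasota torque [12].

### D. The field at each hole and the balance law

As in the neutral problem [22], the applied field in Eq. (23) is fixed by matching to the PN solution. The terms of Eq. (12) that are singular at $\mathbf y_1$ describe hole 1 and its distortion. At first order in $|\mathbf x-\mathbf y_1|$ they are even in the direction from the hole, so they do not mix with a uniform field.

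The regular terms give, at $\mathbf y_1$,

$$
\mathbf E+\dot{\mathbf y}_1\times\mathbf B=\frac{\mathbf n}{R^2}\Big[q_2\Big(1-\frac{X_1^2v^2}2-\frac{2m_2}R\Big)+\frac{m_1m_2\Delta}R\Big]. \tag{24}
$$

The $v^2$ coefficient is the sum of $X_1^2/2$, $-X_1$ and $\eta$. These come from the companion's velocity, its acceleration and the magnetic force.

The squared rest-frame field is $(1+X_2^2v^2)$ times the square of Eq. (24). The proper time obeys $d\tau/dt=1-m_2/R-X_2^2v^2/2$. Using Eq. (10),

$$
E^2\frac{d\tau}{dt}=\frac{m_2^2}{R_0^4}(\lambda_2^2+h_1v^2). \tag{25}
$$

Equations (23) and (25) give $\dot S_A$ in Eq. (3).

The remaining corrections to the torque are of relative order $v^3$ or smaller, and so enter $\mathcal F$ at order $v^4$:

- The rotation of the applied field gives a factor $m_A\Omega$.
- Spin and radiation reaction change Eq. (24) at order $v^3$.
- Only fields with azimuthal number $\pm1$ interfere with $E$. By reflection symmetry about the orbital plane, the first are the magnetic and gravitomagnetic quadrupoles, of relative size $m_Av/R$.
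- The electric and gravitoelectric quadrupoles give torques of relative size $(m_A/R)^2$.

Angular momentum balance reads $\frac d{dt}(J_{\rm orb}+S_1+S_2)=-F_\infty/\Omega$. A field rotating at the rate $\Omega$ gives $\dot m_A=\Omega\dot S_A$ at leading order [22]. The drift of the masses and spins must be kept in $J_{\rm orb}$ [23], so

$$
-\Omega\frac{\partial J_{\rm orb}}{\partial\Omega}\dot\Omega=F_\infty+\Omega\sum_A\dot S_A\Big(1+\frac{\partial J_{\rm orb}}{\partial S_A}+\Omega\frac{\partial J_{\rm orb}}{\partial m_A}\Big). \tag{26}
$$

At fixed charges, Eq. (11) gives

$$
\frac{\partial J_{\rm orb}}{\partial S_A}=\frac53X_B\Big(\frac{X_B}2-\nu\Big)v^2,\qquad
\Omega\frac{\partial J_{\rm orb}}{\partial m_A}=X_B\Big(\frac2{3\kappa}+\frac{X_B}3\Big)v^2 .
$$

Their sum is $w_Av^2$. This completes the derivation of Eqs. (3)–(7).

## IV. Results for small charges

In the stationary phase approximation the Fourier phase obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$. A term $v^n$ in $\mathcal K/\mathcal F$ thus contributes

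$$
\frac{3\kappa}{128\eta}\,C(n)\,v^{n-5},\qquad C(n)=\frac{40}{(5-n)(8-n)} . \tag{27}
$$

We first keep terms quadratic in the charges, as in Refs. [4,7]. This requires $\lambda_A^2\ll1$ and $5\zeta^2/48\ll v^2$. The drift of the masses and spins is itself quadratic in the charges, and first affects the phase at 1.5PN.

Through 1PN, the spin-dependent change in $\mathcal K/\mathcal F$ is then $-\mathcal K_0(\mathcal F-\mathcal F_0)/\mathcal F_0^2$, where the subscript 0 denotes neutral values. By Eqs. (4), (15) and (16), the neutral spin terms are

$$
\begin{aligned}
\mathcal K_0&\supset\sum_A\big(\tfrac{20}3X_A+5X_B\big)s_Av^3-3s^2v^4,\\
\mathcal F_0&\supset-\sum_A\big(\tfrac{11}4X_A+\tfrac54X_B\big)s_Av^3+\big(2s^2+\tfrac1{16}s_-^2\big)v^4,
\end{aligned}
$$

in agreement with Ref. [10]. Equation (5) gives

$$
\mathcal F-\mathcal F_0\supset\frac5{48}\Big\{\frac{\zeta^2}{v^2}-\sum_A\Big[\lambda_1\lambda_2+\zeta^2\Big(1+\frac43X_A\Big)\Big]s_Av+\zeta^2s^2v^2\Big\}.
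$$

Multiplying these series, the spin-dependent change in $\mathcal K/\mathcal F$ is

$$
\frac5{48}\Big\{\sum_A\Big[\lambda_1\lambda_2-\frac{\zeta^2}6(59X_A+39X_B)\Big]s_Av+\zeta^2\Big(6s^2+\frac{s_-^2}8\Big)v^2\Big\}.
$$

We now apply Eq. (27). Apart from the known non-spinning 0PN and 1PN terms, the charge correction through 1PN is

$$
\Delta\Psi=\frac3{128\eta v^5}\Big(\frac{\varphi_{-2}}{v^2}+\varphi_1v+\varphi_2v^2\Big),\qquad\varphi_{-2}=-\frac5{84}\zeta^2, \tag{28}
$$

$$
\boxed{\;\varphi_1=\frac{25}{168}\Big\{\lambda_1\lambda_2\,\chi_{\rm eff}-\frac{\zeta^2}6\big[59\chi_{\rm eff}-20\eta(\chi_1+\chi_2)\big]\Big\}\;} \tag{29}
$$

$$
\varphi_2=\frac{25}{18}\zeta^2\Big[\chi_{\rm eff}^2+\frac{(X_1\chi_1-X_2\chi_2)^2}{48}\Big]. \tag{30}
$$

The coefficient $\varphi_{-2}$ is the one used in Ref. [4]. The coefficients $\varphi_1$ and $\varphi_2$ are new.

A neutral quasi-circular binary has $\varphi_{-2}=\varphi_1=0$, so no shift of its masses or spins produces either power of the frequency. If $\chi_{\rm eff}\ne0$, the two coefficients can be inverted:

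$$
\zeta^2=-\frac{84}5\varphi_{-2},\qquad
\lambda_1\lambda_2=\frac{168\,\varphi_1}{25\chi_{\rm eff}}+\frac{\zeta^2}6\Big[59-\frac{20\eta(\chi_1+\chi_2)}{\chi_{\rm eff}}\Big]. \tag{31}
$$

The two magnitudes $|\lambda_A|$ are then $\frac12\big|\sqrt{\zeta^2+4\lambda_1\lambda_2}\pm\zeta\big|$. Given the masses and spins, the $-1$PN and 0.5PN terms fix both charge-to-mass ratios, up to their exchange and a common sign.

Two cases with equal masses and equal spins $\chi$ show the size of the new term. If only one hole is charged, its ratio to the dipole term is $\frac{245}{12}\chi v^3$. This is about $1.2\chi$ at the cutoff $Mf=0.018$ of Ref. [4]. If instead $\lambda_1=\lambda_2=0.3$, $\chi=0.5$ and $M=20M_\odot$, the dipole term vanishes. The 0.5PN term is then about 1.4 rad at 10 Hz and 650 rad at 0.1 Hz. These values come directly from Eq. (28) and do not account for correlations with other parameters.

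## V. The waveform for equal charge-to-mass ratios

We now set $\lambda_1=\lambda_2=\lambda$ and allow any $|\lambda|<1$. The factor $(1-\lambda^2)^2$ in the torque cancels against $\kappa^2$, so $H_A=5/48$. Define

$$
b=1+\frac{\lambda^2}4,\qquad\epsilon=\frac{5\lambda^2}{48b}<\frac1{12},\qquad\gamma_A=\epsilon X_B . \tag{32}
$$

Only the 1PN non-spinning terms are needed. They are $\mathcal K_{\rm NS}=1+e_2v^2$, from Eq. (11), and $\mathcal F_{\rm NS}=b(1+g_2v^2)$, from the non-spinning moments of Ref. [8]. In our variables,

$$
\begin{aligned}
e_2&=-\frac{1+\eta}6-\frac4{3\kappa},\\
g_2&=4\rho_2+\frac1b\Big[-\frac{23}{21}+\frac{9\eta}7+\frac{155\delta^2}{112}+\lambda^2\Big(\frac{737\delta^2}{1344}-\frac{5(1-3\eta)}{21}\Big)\Big].
\end{aligned} \tag{33}
$$

We solve Eq. (3) to linear order in the spins. Dividing $\dot S_A$ by $\dot\Omega$ gives

$$
\frac{d\ln S_A}{d\ln v}=-\gamma_A(1+k_Av^2),\qquad k_A=\frac{h_A}{\lambda^2}+e_2-g_2 . \tag{34}
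$$

Integrating this equation and $dm_A=\Omega\,dS_A$, we find

$$
s_A=\hat s_A(v)\Big(1-\frac{\gamma_Ak_A}2v^2\Big),\qquad\hat s_A\propto v^{-\gamma_A},\qquad
m_A(v)=m_A\Big(1-\frac{\gamma_A\hat s_Av^3}{3-\gamma_A}\Big). \tag{35}
$$

From here on, $v$, $\lambda$ and the mass ratios are defined with the constants $m_A$. At leading order each spin decays as $S_A\propto f^{-\gamma_A/3}$, so it loses the same fraction in every decade of frequency. In a neutral binary the change is only of order $v^4$ [11].

The mass drift matters at 1.5PN. It changes the 0PN factor of $\dot\Omega$, which is

$$
P=\mu(\kappa M)^{2/3}\Big(1+\tfrac14\lambda_*^2+\tfrac5{24}\Delta\,d_2\Big).
$$

The last term must be kept because the drift generates $\Delta=O(v^3)$. At fixed charges and $\Delta=0$,

$$
p_A\equiv\frac{\partial\ln P}{\partial\ln m_A}=\frac2{3\kappa}+\frac{X_B}3-\frac{\lambda^2(1+10X_B)}{24b}. \tag{36}
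$$

At fixed masses, Eqs. (4) and (5) give the part of $b\mathcal K/\mathcal F$ that is linear in the spins:

$$
\sum_As_A\big\{\epsilon v+\big[c_A^\infty+\epsilon(k_A+w_A-g_2)\big]v^3\big\},
$$

$$
c_A^\infty=\frac{14}3\nu-\Big(\frac53+\frac4{3b}\Big)X_B+\frac{(8+3\lambda^2)(X_A-X_B)}{96b}. \tag{37}
$$

We insert Eq. (35), include the change in $P$, and integrate each power with Eq. (27). The phase linear in the spins, through 1.5PN, is

$$
\boxed{\;\Psi_{\rm spin}=\frac{3\kappa}{128\,\eta\,b\,v^5}\sum_A\hat s_A(v)\Big[C(1-\gamma_A)\,\epsilon\,v+C(3-\gamma_A)\,c_A\,v^3\Big]\;} \tag{38}
$$

$$
c_A=c_A^\infty+\epsilon\Big[\Big(1-\frac{\gamma_A}2\Big)k_A+w_A-g_2\Big]+\frac{\gamma_Ap_A}{3-\gamma_A}. \tag{39}
$$

Terms nonlinear in the spins begin at relative order $\epsilon^2s^2v^2$. They follow by iterating Eq. (3).

For $\lambda=0$ we have $c_A=(113X_A+75X_B)/12$, and Eq. (38) is the standard spin-orbit phase [10]. At order $\lambda^2$ its first term reproduces Eq. (29) with $\zeta=0$.

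Without the horizon terms, the phase through 1.5PN would contain only the powers $f^{-5/3}$, $f^{-1}$ and $f^{-2/3}$. A neutral binary has the same three powers. It would match all three coefficients after a shift of chirp mass, mass ratio and spin, whenever the shifted values are physical.

Equation (38) adds the powers $f^{-(4+\gamma_A)/3}$, which no neutral quasi-circular binary has. These two powers are distinct unless $m_1=m_2$. For $\lambda\ne0$ they are therefore absent only if both spins vanish, or if $m_1=m_2$ and $\chi_1=-\chi_2$. Since the $\gamma_A$ are small, the size of the effect is set mainly by $\lambda^2\chi_{\rm eff}$.

## VI. Summary

We have derived the spin-dependent inspiral of two Kerr–Newman black holes with aligned spins, including both horizons. Equations (3)–(7) hold for any mass ratio and any subextremal charges and spins. The leading spin term is at 0.5PN, which is lower than the highest order kept in existing charged waveforms.

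For small charges the 0.5PN term measures $\lambda_1\lambda_2$, while the dipole term measures $(\lambda_1-\lambda_2)^2$. For binaries with $\chi_{\rm eff}\neq0$, this removes the blind direction noted in Ref. [4]. Along that direction, Eq. (38) gives the phase linear in the spins through 1.5PN, to all orders in the charge. The results also apply to hidden U(1) charges and, by duality, to two magnetically charged holes.

This work has three limits. First, the 1.5PN spin terms that vanish with $\lambda_1-\lambda_2$ have not been computed, since they require the next-to-leading spin-orbit dynamics and electric dipole. Second, precession and eccentricity are not included. Third, we have not reanalyzed detector data, so we quote no new credible interval. Published single-coefficient limits on the 0.5PN term cannot simply be converted, because charge shifts several coefficients at once. The best targets for a joint fit are long inspirals with large $|\chi_{\rm eff}|$.
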